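\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Qb}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\les}{\lesssim}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\1}{\mathbf{1}}

\begin{document}

\title{Exact tail asymptotics for the 2D KPZ equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the tail probabilities of the weakly coupled two dimensional KPZ equation with relative error $o(1)$, from the Edwards-Wilkinson scale up to a small multiple of the large deviation scale. This is the analogue of the Cram\'er-Petrov and Bahadur-Rao theorems. It holds in the entire subcritical regime and, for test functions of one sign, all the way up to the critical window.

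\bigskip
\noindent\textsc{MSC 2020:} 35R60, 60F10, 60H15.

\medskip
\noindent\textsc{Keywords:} KPZ equation, Edwards-Wilkinson equation, precise deviations.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Main result}
Consider the KPZ equation on the plane,
\begin{equation}\label{e.kpz}
\partial_t h_\eps=\tfrac12\Delta h_\eps+\tfrac12\beta_\eps|\nabla h_\eps|^2+\dot W_\eps,\qquad h_\eps(0,\cdot)\equiv0 .
\end{equation}
Here $\dot W_\eps$ is the spatial convolution of a spacetime white noise $\dot W$ with $\varphi_\eps=\eps^{-2}\varphi(\cdot/\eps)$, and $\varphi$ is a smooth probability density supported in $\{|x|\le\frac12\}$. The spatial covariance of $\dot W_\eps$ is $R_\eps=\eps^{-2}R(\cdot/\eps)$, with $R(x)=\int\varphi(x+y)\varphi(y)dy$. We assume that, as $\eps\to0$,
\begin{equation}\label{e.sigma}
\frac1{\sigma_\eps^{2}}:=\frac1{\beta_\eps^{2}}-\frac{|\log\eps|}{2\pi}\to\infty,\qquad \liminf\beta_\eps^2|\log\eps|>0 .
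\end{equation}
The coupling is \emph{subcritical} if $\limsup\beta_\eps^2|\log\eps|<2\pi$. The main example is $\beta_\eps=\hat\beta|\log\eps|^{-1/2}$ with $\hat\beta<\sqrt{2\pi}$, for which $\sigma_\eps^2/\beta_\eps^2=2\pi/(2\pi-\hat\beta^2)$ is the effective variance. Condition \eqref{e.sigma} also allows the \emph{quasi-critical} couplings, for which $\beta_\eps^2|\log\eps|\to2\pi$ and $\sigma_\eps$ may vanish arbitrarily slowly.

Fix $t>0$ and $0\not\equiv g\in C_c^\infty(\R^2)$. With $G_s$ the standard heat kernel, put
\[
Y_\eps=\beta_\eps\int_{\R^2}\big(h_\eps(t,\cdot)-\E h_\eps(t,\cdot)\big)g,\qquad
\varsigma^2=\int_0^t\|G_s*g\|_{L^2}^2ds,\qquad X_\eps=\frac{Y_\eps}{\varsigma\sigma_\eps}.
\]
The Edwards-Wilkinson limit is the statement $X_\eps\Rightarrow N(0,1)$. Our aim is to compute $\Pb[X_\eps>x]$ when $x$ grows with $\eps^{-1}$. For small $\lambda$, the system
\begin{equation}\label{e.nls}
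\partial_sU=\tfrac12\Delta U+\psi U^2,\quad U_0=1;\qquad
-\partial_s\psi=\tfrac12\Delta\psi+\psi^2U,\quad \psi_t=\lambda g/U_t
\end{equation}
has a unique solution on $[0,t]\times\R^2$ close to $(1,0)$, and the relations
\begin{equation}\label{e.I}
f=\psi U,\qquad y=\int_{\R^2} g\log U_t,\qquad I(y)=\tfrac12\|f\|^2_{L^2([0,t]\times\R^2)},\qquad \Lambda(\lambda)=\lambda y-I(y)
\end{equation}
define analytic functions $I,\Lambda$ near the origin (Lemma~\ref{l.profile}). Let $\Phi$ be the standard normal distribution function and $\bar\Phi=1-\Phi$.

\begin{theorem}\label{t.main}
Assume \eqref{e.sigma}. There are $y_0>0$ and a continuous function $\mathfrak a>0$ on $[0,y_0]$, given by \eqref{e.pref} and satisfying $\mathfrak a(0)=1$, such that the following holds as $\eps\to0$, uniformly in $x\ge0$ with $y:=\varsigma\sigma_\eps x\le y_0$.

(i) If the coupling is subcritical, or if $g$ does not change sign, then
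\begin{equation}\label{e.main}
\frac{\Pb[X_\eps>x]}{\bar\Phi(x)}=\exp\Big(\frac{x^2}2-\frac{I(y)}{\sigma_\eps^2}\Big)\big(\mathfrak a(y)+o(1)\big).
\end{equation}

(ii) In all cases, \eqref{e.main} holds with the last factor replaced by $e^{o(1+x)}$.
\end{theorem}

The lower tail is obtained by changing $g$ to $-g$. For bounded $x$, either part gives $X_\eps\Rightarrow N(0,1)$. For $x=o(\sigma_\eps^{-1})$, \eqref{e.main} has the form of the Cram\'er-Petrov theorem \cite[Chapter VIII]{Pet} for a sum of $\sigma_\eps^{-2}$ independent variables. By Lemma~\ref{l.profile}, the Cram\'er series starts with
\begin{equation}\label{e.skew}
\frac{x^2}2-\frac{I(y)}{\sigma_\eps^2}=\frac{S}{2\varsigma^3}\sigma_\eps x^3+O(\sigma_\eps^2x^4),\qquad S=\int_0^t\!\!\int_{\R^2}g_s|\nabla m_s|^2,
\end{equation}
where $g_s=G_{t-s}*g$ and $m_s=\int_0^sG_{s-r}*g_rdr$. If $g\geq0$ then $S>0$, so in this range \emph{the Edwards-Wilkinson tail is asymptotically exact if and only if $x=o(\sigma_\eps^{-1/3})$}. In the subcritical case this reads $x=o(|\log\eps|^{1/6})$. Finally, for fixed $y\in(0,y_0]$, \eqref{e.main} is a sharp large deviation estimate of Bahadur-Rao type \cite{BR}:
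\[
\Pb[Y_\eps>y]\sim\frac{\varsigma\,\mathfrak a(y)}{\sqrt{2\pi}\,y}\,\sigma_\eps\,e^{-I(y)/\sigma_\eps^2}.
\]

After the tightness result of Chatterjee-Dunlap \cite{CD}, the convergence $X_\eps\Rightarrow N(0,1)$ was proved by Gu \cite{Gu} for small $\hat\beta$ and by Caravenna-Sun-Zygouras \cite{CSZ} for all $\hat\beta<\sqrt{2\pi}$. General initial data are treated in \cite{NN}, and quasi-critical partition functions in \cite{CCR}. In the critical window, where $\sigma_\eps^{-2}$ stays bounded, the lattice version of $Y_\eps$ has a non-Gaussian limit \cite{crit}. These results concern deviations of the order of the standard deviation.

The closest work on larger deviations is that of Le Doussal \cite{LD}. By a diagrammatic argument he predicts, at logarithmic accuracy, large deviations at speed $\sigma_\eps^{-2}$ governed by the imaginary-time Schr\"odinger system in \eqref{e.nls}. He also computes the leading skewness and discusses first corrections for the stochastic heat flow. For the one dimensional weak noise theory, see \cite{LT}. The point of Theorem~\ref{t.main} is that it determines the probability itself, and not only its logarithm.

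\subsection{Connection to the stochastic heat equation and heuristics}
From now on we drop the index $\eps$ from $\beta,\sigma,X,Y$, and write $(\cdot,\cdot)$ for the pairing in space. Let $u_s(x)$ be the It\^o solution of
\begin{equation}\label{e.she}
\partial_su=\tfrac12\Delta u+\beta u\dot W_\eps,\qquad u_0\equiv1.
\end{equation}
By the Hopf-Cole transformation, $Y=(\log u_t-\E\log u_t,g)$. For a test function $\chi$,
\begin{equation}\label{e.weak}
(u_s,\chi_s)=(1,\chi_0)+\int_0^s(u_r,\partial_r\chi+\tfrac12\Delta\chi)dr+M(\chi)_s,
\end{equation}
where the martingales $M(\chi)_s=\beta\int_0^s\!\int\chi u\,dW_\eps$ have brackets
\begin{equation}\label{e.bracket}
[M(\chi),M(\chi')]_s=\beta^2\int_0^s\!\!\iint\chi_r(x)\chi'_r(x')R_\eps(x-x')u_r(x)u_r(x')dxdx'dr .
\end{equation}
We use \eqref{e.bracket} as a definition when $\chi,\chi'$ are not adapted.

We will show that \eqref{e.bracket} is close to $\sigma^2\iint\chi\chi'\bar u^2$, where $\bar u$ is a local average of $u$. So $\bar u$ behaves like a diffusion with noise strength $\sigma$. Forcing it with a potential $f$ costs $\exp(-\|f\|^2/2\sigma^2)$, and \eqref{e.nls} is the Euler-Lagrange system for the cheapest $f$ that produces $Y=y$. The constant $\mathfrak a$ comes from the Gaussian fluctuations around this profile. To see it, we must know $Y$ to precision $o(\sigma^2)$ on an exponentially unlikely event. Two logarithmic divergences appear at this precision. One is cancelled by the centering of $\log u$, and the other by the dependence of the effective coupling on the averaging scale.

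\subsection{Notation}
\begin{enumerate}
\item Constants $c,C>0$, and those in $\les$, are independent of $\eps$ and of running parameters such as times, points and scales. We always take $\eps$ small. By \eqref{e.sigma}, $\beta\le\sigma$ and $\eps\le e^{-c/\sigma^2}$.
\item $\|\cdot\|_n$ is the $L^n$ norm of a random variable. We write $F=O_*(b)$ if $\|F\|_n\le Cb$ for $n=c\sigma^{-2}$, for some $c,C$. Such bounds can be multiplied, and integrated over parameters. The constant in the Burkholder-Davis-Gundy (BDG) inequality for continuous martingales is $O(\sqrt n)$. Hence a martingale with bracket $O_*(\sigma^2b^2)$ has supremum $O_*(b)$.
\item An event holds \emph{with overwhelming probability} (w.o.p.) if it fails with probability at most $e^{-c/\sigma^2}$. If $F=O_*(b)$, then $|F|\les b$ w.o.p.
\item $\jp x=(1+|x|^2)^{1/2}$, and $|\chi|_k=\sum_{|\alpha|\le4}\sup\jp x^k|\partial^\alpha\chi|$, with spacetime derivatives on $[0,t]\times\R^2$.
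\item We use the exponent $a=10^{-9}$ and the scales $\tau_0=\sigma^{2000}$, $\tau_1=\sigma^{10^4}$, $\delta_*=\sigma^{10^6}$.
\item With $\gamma_{\rm E}$ the Euler constant, we set
\[
\kappa(x)=\frac1{4\pi}\int R(x')\Big(\log\frac4{|x-x'|^2}-\gamma_{\rm E}\Big)dx',\qquad\bar\kappa=\int R\kappa,
\]
as well as $c_\delta=\frac1{4\pi}\log\frac1\delta-\bar\kappa$ and $\sigma(\delta)^{-2}=\sigma^{-2}+c_\delta$.
\end{enumerate}

\section{Sketch of the proof}

Theorem~\ref{t.main} follows from two propositions. The first evaluates the Laplace transform, and the second is the Tauberian condition that lets us invert it.

\begin{proposition}\label{p.laplace}
There are $\lambda_0,C_0>0$ such that, whenever $\lambda_\eps\to\lambda$ in $[-\lambda_0,\lambda_0]$,
\[
e^{-\Lambda(\lambda_\eps)/\sigma^2}\,\E\big[e^{\lambda_\eps Y/\sigma^2};|Y|\le C_0\big]\to D(\lambda)\in(0,\infty),
\]
with $D$ given by \eqref{e.pref}. In particular $D$ is continuous, and $D(0)=1$.
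\end{proposition}

\begin{proposition}\label{p.convex}
Under the hypothesis of Theorem~\ref{t.main}(i), there are $y_1>0$ and functions $T_\eps\geq 0$ on $[0,y_1]$ with $\Pb[Y>y]=T_\eps(y)+O(e^{-c/\sigma^2})$, such that $\log T_\eps(y)$ is concave or $\log T_\eps(y)+Cy^2/\sigma^2$ is convex.
\end{proposition}

\subsection{Positive and negative moments}
Start the equation in \eqref{e.she} from a probability measure $\mu$. Let $Z_s$ be the total mass of the solution, and $\pi_s$ the solution divided by $Z_s$. By time reversal, $Z_s$ has the law of $(u_s,\mu)$.

\begin{proposition}\label{p.mom}
There is a functional $V=V_\eps\ge\frac23$ on probability measures such that, uniformly in $\mu,\mu'$:

(i) for every $b>0$, $Z_s^{\pm1}=O_*(V(\mu)^b)$ for $s\le t$;

(ii) $V(\pi_s)=O_*(s^{-1/2})$ for $0<s\le t$;

(iii) $V(G_\delta)\les\delta^{-1/2}$ for $\delta\les1$, and for $\eps^2\le\delta\le1$,
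\[
\mu\otimes\mu'\big(|x-x'|\le\sqrt\delta\big)\les\big(\delta V(\mu)V(\mu')\big)^{1/4}.
\]
\end{proposition}

This is proved in Appendix~\ref{s.mom}, where $V$ is constructed as a Lyapunov function.

\subsection{The prefactor}
Let $\fz$ be the Gaussian field solving
\[
\partial_s\fz=\tfrac12\Delta\fz+2f\fz+U\dot W,\qquad\fz_0=0 .
\]
For a field $v$ and $\rho>0$, define the renormalized square
\[
\W_\rho(v)_s=\1_{s>\rho}\Big((G_\rho*v_{s-\rho})^2-\frac{U_s^2}{4\pi}\log\frac s\rho\Big)
\]
and the functional
\[
\Xi_\rho(v)=\frac12\int_0^t(\psi_s^2,\W_\rho(v)_s)ds-\frac\lambda2\Big(\frac g{U_t^2},\W_\rho(v)_t\Big)+\frac12\int_0^t\|f_s\|_{L^2}^2\Big(\bar\kappa+\frac{\log s}{4\pi}\Big)ds .
\]
We will see that $\Xi_\rho(\fz)$ converges in probability as $\rho\to0$, to a limit $\Xi_0(\fz)$. With $y$ and $\lambda$ related by \eqref{e.I},
\begin{equation}\label{e.pref}
D(\lambda)=\E\, e^{\Xi_0(\fz)},\qquad\mathfrak a(y)=\frac{y\,D(\lambda)}{\varsigma\lambda\sqrt{\Lambda''(\lambda)}} .
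\end{equation}

\subsection{Discussions and remarks}
\subsubsection*{Earlier ideas}
The proof of Proposition~\ref{p.laplace} follows the scheme of the Laplace method on Wiener space \cite{BA}, which Friz-Klose \cite{FK} carried out for a scaling-subcritical singular SPDE. Here $Y$ is not a continuous function of a finite enhancement of the noise, and we work with the brackets \eqref{e.bracket} instead. For the critical stochastic heat flow, these brackets were studied in \cite{Nak,Chen}.

Splitting off a local factor of the partition function goes back to \cite{CSZ,Gu}, and factorizations over many scales are used in \cite{CoD,GT,crit}. The semimartingale decomposition of the logarithm is used as in \cite{NN}. Moments of growing order were estimated by other methods in \cite{CZ}. Ehrhard's inequality was brought to this model by Liu-Xie \cite{LX}, who use it to compare moments.

\subsubsection*{What is not proved}
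The constant $y_0$ is small, as in Cram\'er's theorem, and we make no claim for larger $y$. For a quasi-critical coupling and a sign-changing $g$, we have Proposition~\ref{p.laplace} but not Proposition~\ref{p.convex}. This is the reason for the weaker error in part (ii).

\section{The quadratic variation}

For a function $\zeta$ and an even kernel $k$, set
\[
\{\zeta,k\}_s=\iint\zeta_s\big(\tfrac{x+x'}2\big)k(x-x')u_s(x)u_s(x')dxdx',\qquad Q(\zeta)=\beta^2\int_0^t\{\zeta,R_\eps\}_sds .
\]
Thus $Q$ is a positive measure on $[0,t]\times\R^2$.

\subsection{Bounds at all scales}

\begin{lemma}\label{l.K}
There is a random variable $1\le\K=O_*(1)$ such that for all $s\le t$ and $x\in\R^2$,
\begin{align}
(G_\delta*u_s(x))^{\pm1}&\le\K\delta^{-a}\jp x,&&0<\delta\les1,\label{e.Ku}\\
Q\big([s,s+\delta]\times B(x,\sqrt\delta)\big)&\le\K\sigma^2\delta^{2-a}\jp x,&&\eps^2\le\delta\les1.\label{e.KQ}
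\end{align}
\end{lemma}

\begin{proof}
The process $s\mapsto G_{s_0-s}*u_s(x)$ is a positive martingale. By Proposition~\ref{p.mom} and Doob's inequality, its supremum over $s\le t\wedge(s_0-\delta)$ is $O_*(\delta^{-a/2})$, and so is that of its reciprocal. Lemma~\ref{l.max} gives \eqref{e.Ku}. The same argument works with any positive exponent in place of $a$.

For $\eps^2\le\delta\le1$, introduce the probability density $\tilde R=R\cdot(1+\beta^2(\kappa-\bar\kappa))$ and the kernel $K=\int_0^\delta G_{2r}*\tilde R_\eps\,dr$. Then $\Delta K=G_{2\delta}*\tilde R_\eps-\tilde R_\eps$. Since $4\pi\int_0^TG_{2r}(x)dr=\log(4T/|x|^2)-\gamma_{\rm E}+O(|x|^2/T)$, we have for $|x|\le1$
\[
K(\eps x)=\tfrac1{2\pi}|\log\eps|+\tfrac1{4\pi}\log\delta+\kappa(x)+O(\beta^2+\eps^2/\delta).
\]
Therefore
\begin{equation}\label{e.two}
\tilde R_\eps-\beta^2R_\eps K=\beta^2R_\eps\cdot\big(\sigma(\delta)^{-2}+O(\beta^2+\eps^2/\delta)\big).
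\end{equation}
It\^o's formula for $\{\zeta,K\}$ reads
\begin{equation}\label{e.ito}
\begin{aligned}
\int_{s_1}^{s_2}\{\zeta,\tilde R_\eps-\beta^2R_\eps K\}ds={}&\int_{s_1}^{s_2}\Big(\{\zeta,G_{2\delta}*\tilde R_\eps\}+\{\partial_s\zeta+\tfrac14\Delta\zeta,K\}\Big)ds\\
&+\big(M(\Theta)-\{\zeta,K\}\big)\Big|_{s_1}^{s_2},
\end{aligned}
\end{equation}
where $\Theta_s(x)=2\int\zeta_s(\frac{x+x'}2)K(x-x')u_s(x')dx'$.

Let $\omega_\rho(x)=\jp{x/\sqrt\rho}^{-10}$ with $\delta\le\rho\le1$. We have $\omega_\rho(\frac{x+x'}2)\les\omega_\rho(x)/\omega_\delta(x-x')$, and $G_{2r}*\tilde R_\eps/\omega_\delta\les G_{4(r+\eps^2)}$ for $r\le\delta$. If $|\zeta|\le\omega_\rho$, then \eqref{e.Ku} gives
\begin{equation}\label{e.theta}
|\Theta|\les\K\delta^{1-a}\jp x\omega_\rho,\qquad|\{\zeta,K\}|+\delta|\{\zeta,G_{2\delta}*\tilde R_\eps\}|\les\K^2(\delta\rho)^{1-a}.
\end{equation}
Take $\zeta=\omega_\delta$ and $s_2-s_1\le\delta$, and let $\mathcal Q=Q(\omega_\delta\1_{[s_1,s_2]})$. Its moments are finite for fixed $\eps$. The left side of \eqref{e.ito} is at least $\mathcal Q/2\sigma^2$ by \eqref{e.two}. The martingale has bracket $\les\K^2\delta^{2-2a}\mathcal Q$. Since $|\Delta\omega_\delta|\les\omega_\delta/\delta$, we get for $n=c\sigma^{-2}$
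\[
\sigma^{-2}\|\mathcal Q\|_n\les\delta^{2-2a}+\sigma^{-1}\delta^{1-a}\|\mathcal Q\|_n^{1/2}.
\]
Hence $\mathcal Q=O_*(\sigma^2\delta^{2-2a})$. Now run this argument with $a/4$ in place of $a$. By stationarity in space, each box in \eqref{e.KQ} has mass $O_*(\sigma^2\delta^{2-a/2})$. Divide by $\sigma^2\delta^{2-a}\jp x$, and sum the $n$-th moments over dyadic $\delta$ and a parabolic grid of boxes. The sum is at most $C^n\sum_\delta\delta^{an/2-2}$, which proves \eqref{e.KQ}.
\end{proof}

Summing \eqref{e.KQ} over dyadic time intervals, we obtain for $\delta\ge\eps^2$
\begin{equation}\label{e.single}
\big[M(G_{s_0-\cdot}(x-\cdot))\big]_{t\wedge(s_0-\delta)}\les\K\sigma^2\delta^{-a}\jp x .
\end{equation}
We also need a version for superpositions of heat kernels.

\begin{lemma}\label{l.riesz}
Let $\tau\le s_0\le t$ and $\chi_s=G_{s_0-s}*\gamma_s$, where the signed measures $\gamma_s$ satisfy $|\gamma_s|\le(s_0-s)^{-a}\gamma$. For $16a\le b\le1$,
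\[
[M(\chi)]\Big|_{s_0-\tau}^{s_0}\les\K^2\sigma^2\tau^{b/4}\iint\frac{\jp y\jp{y'}}{(|y-y'|+\eps)^b}\gamma(dy)\gamma(dy').
\]
\end{lemma}

\begin{proof}
Consider the times with $s_0-s\in[\delta/2,\delta]$, for which $G_{s_0-s}\le2G_\delta$. If $|x-x'|\le\eps$, then
\[
G_\delta(x-y)G_\delta(x'-y')\les G_{2\delta}(x-y)G_{2\delta}(x'-y')e^{-c|y-y'|^2/(\delta+\eps^2)} .
\]
The bracket of $M(G_{2\delta}(\cdot-y))$ over these times is $\les\K^2\sigma^2\delta^{-2a}\jp y^2\min(1,\delta/\eps^2)$. This follows from \eqref{e.KQ} if $\delta\ge\eps^2$, and from $R_\eps\les\eps^{-2}$ and \eqref{e.Ku} otherwise. Apply Cauchy-Schwarz to the cross brackets, use
\[
\min(1,\delta/\eps^2)\,e^{-c|y-y'|^2/(\delta+\eps^2)}\les\delta^{b/2}(|y-y'|+\eps)^{-b},
\]
and sum $\delta^{b/2-4a}$ over $\delta=2^{-j}\tau$.
\end{proof}

\subsection{The effective coupling}

\begin{proposition}\label{p.repl}
Let $\delta_*\le\delta\le1$. W.o.p., simultaneously for all $s\le t$ and all smooth $\chi,\chi'$,
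\begin{multline*}
\Big|[M(\chi),M(\chi')]_s-\sigma(\delta)^2\int_0^s\big(\chi\chi',(G_\delta*u_r)^2\big)dr\Big|\\
\les\sigma^2\delta^{1/2}|\chi|_{20}|\chi'|_0+\sigma^4Q(|\chi\chi'|\1_{[0,s]}).
\end{multline*}
\end{proposition}

\begin{proof}
Let $|\chi|_{20}=|\chi'|_0=1$ and $\zeta=\chi\chi'$, and work on the event $\K\les1$. The bracket equals $Q(\zeta\1_{[0,s]})+O(\eps)$. Apply \eqref{e.ito} on $[0,s]$. By \eqref{e.two}, its left side is
\[
\sigma(\delta)^{-2}Q(\zeta\1_{[0,s]})+O\big(\sigma^2Q(|\zeta|\1_{[0,s]})\big).
\]
On the right side, we have the identity $(\zeta,(G_\delta*u)^2)=\{G_{\delta/2}*\zeta,G_{2\delta}\}$. Also $|G_{\delta/2}*\zeta-\zeta|\les\delta\omega_1$ and $|G_{2\delta}*\tilde R_\eps-G_{2\delta}|\les\eps\delta^{-1/2}G_{4\delta}$. Hence, as in \eqref{e.theta},
\[
\{\zeta,G_{2\delta}*\tilde R_\eps\}=(\zeta,(G_\delta*u)^2)+O(\delta^{1-a}).
\]
The terms $\{\cdot,K\}$ are $O(\delta^{1-a})$ by \eqref{e.theta}.

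It remains to bound $M(\Theta)$ uniformly in $\zeta$. For $k\in\R^3$, let $\Theta^k$ correspond to the function $\omega_1(x)e^{ik\cdot(s,x)}$. By \eqref{e.theta}, \eqref{e.KQ} and BDG, $\sup_s|M(\Theta^k)_s|=O_*(\delta^{1-a})$ uniformly in $k$. After extension in time, $\zeta/\omega_1$ has Fourier transform $O(\jp k^{-4})$. By \eqref{e.ito}, $M(\Theta)$ is a pathwise linear functional of $\zeta$. Therefore
\[
\sup_\zeta\sup_s|M(\Theta)_s|\les\int_{\R^3}\jp k^{-4}\sup_s|M(\Theta^k)_s|dk=O_*(\delta^{1-a}).\qedhere
\]
\end{proof}

When we apply this to heat kernels, they are cut off smoothly after time $s$.

\section{The logarithm}

\subsection{The last time layer}
Let $B$ be a Brownian motion independent of the noise, and
\[
Z_s(x)=\E_B\exp\Big(\beta\int_0^s\dot W_\eps(t-r,x+B_r)dr-\tfrac12\beta^2R_\eps(0)s\Big).
\]
Let $\mathbf E^x_s$ be the expectation under the corresponding polymer measure, and $\pi^x_s$ the law of $x+B_s$ under it. The process $(Z_s(x),\pi^x_s)$ is the one in Proposition~\ref{p.mom}, started from a point mass at $x$ and driven by the time-reversed noise. By the Feynman-Kac formula,
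\begin{equation}\label{e.fk}
u_t(x)=Z_s(x)\,(\pi^x_s,u_{t-s}).
\end{equation}

\begin{lemma}\label{l.polymer}
For $s\le t\wedge1$, we have $(Z_s(x)/Z_{s/2}(x))^{\pm1}=O_*(s^{-a})$, and
\[
\mathbf E_s^x\sup_{r\le s}|B_r|^{20}=O_*(s^9),\qquad\iint\frac{\pi^x_s(dy)\pi_s^{x'}(dy')}{(|y-y'|+\eps)^{1/4}}=O_*(s^{-1/4}).
\]
\end{lemma}

\begin{proof}
Given the reversed noise up to time $r$, the ratio $Z_s/Z_r$ is the mass of a solution started from $\pi_r^x$. So the first bound follows from Proposition~\ref{p.mom}(i),(ii). The third follows from (ii),(iii) by a dyadic sum.

For the second, let $0<r<r'\le s$ and $\theta\in\R^2$ with $|\theta|^2=(r'-r)^{-1}$. The law of the noise is invariant under deterministic time-dependent shifts in space. By the Cameron-Martin formula for $B$, given the reversed noise up to time $r$, the variable $(Z_s/Z_r)\mathbf E^x_se^{\theta\cdot(B_{r'}-B_r)}$ thus has the same law as $e^{1/2}Z_s/Z_r$. H\"older's inequality and Proposition~\ref{p.mom}(i),(ii) give $\mathbf E^x_se^{\theta\cdot(B_{r'}-B_r)}=O_*(r^{-1})$. Hence
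\[
\mathbf E_s^x|B_{r'}-B_r|^{20}=O_*\big(r^{-1}(r'-r)^{10}\big).
\]
By dyadic chaining, the oscillation of $B$ on $[\rho,2\rho]$ has $L^{20}(\mathbf E^x_s)$ norm $O_*(\rho^{9/20})$. Sum over $\rho=2^{-j}s$, $j\ge1$.
\end{proof}

Suppose that $F$ is a random field with $|F|\le b$, and that $F(x)$ depends only on the white noise within distance $2s^{1/4}$ of $x$. Then $(F,g)$ is a sum of $O(s^{-1/2})$ integrals over squares, each of size $O(bs^{1/2})$. They split into four families of independent variables, so Hoeffding's inequality gives
\begin{equation}\label{e.hoeff}
(F-\E F,g)=O_*(\sigma^{-1}bs^{1/4}).
\end{equation}

\begin{lemma}\label{l.layer}
$(\log Z_{\tau_0}-\E\log Z_{\tau_0},g)=O_*(\sigma^{100})$.
\end{lemma}

\begin{proof}
For $\eps^4\le s\le\tau_0$, let $L_s=\log(Z_s/Z_{s/2})=O_*(s^{-a})$. Define $F_s$ by restricting both partition functions to paths staying within distance $s^{1/4}$ of $x$, and then truncating the logarithm to $[-b,b]$, with $b=s^{-1/8}$. By Lemma~\ref{l.polymer}, the polymer probabilities $p,p'$ of the discarded paths are $O_*(s^4)$. Thus
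\[
|L_s-F_s|\les L_s^2/b+b(p+p')=O_*(s^{1/10}).
\]
By \eqref{e.hoeff}, $(L_s-\E L_s,g)=O_*(\sigma^{-1}s^{1/10})$. Sum over $s=2^{-j}\tau_0$. What remains is $\log Z_s$ for some $s\le\eps^4$. Its bracket is at most $\beta^2R_\eps(0)s\les\sigma^2\eps^2$, so it is $O_*(\eps)$.
\end{proof}

\subsection{The intermediate scales}
Put $t'=t-\tau_0$ and $\pi^x=\pi^x_{\tau_0}$. These measures are independent of the noise before time $t'$. Conditionally on them,
\[
N^x_s=(G_{t'-s}*\pi^x,u_s),\qquad s\le t',
\]
is a positive martingale starting from $1$. Let $A_\tau(x)$ be the increment of $[\log N^x]$ over $[t-\tau,t']$.

\begin{proposition}\label{p.log}
We have $A_t(x)=O_*(\sigma^{15/8})$ and $A_{\tau_0+\tau_1}(x)=O_*(\sigma^{3})$. For $\sigma^{200}\le\tau\le t$,
\[
Y=(\log G_\tau*u_{t-\tau},g)-\tfrac12(A_\tau-\E A_t,g)+O_*(\tau^{1/64}).
\]
In particular, taking $\tau=t$, we have $Y=O_*(1)$.
\end{proposition}

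\begin{proof}
By stationarity we may assume $x\in\operatorname{supp}g$. With $\chi^x_s=G_{t'-s}*\pi^x/N_s^x$, It\^o's formula gives
\begin{equation}\label{e.logN}
\log N^x_{t'}-\log N^x_{t-\tau}=M(\chi^x)\big|_{t-\tau}^{t'}-\tfrac12A_\tau(x).
\end{equation}
By \eqref{e.Ku} and Jensen's inequality, $1/N^x_s\le\K(t'-s)^{-a}(\pi^x,\jp\cdot)$. So Lemma~\ref{l.riesz} applies with $\gamma=\gamma^x:=\K(\pi^x,\jp\cdot)\pi^x$. By Lemma~\ref{l.polymer} and H\"older's inequality, the double integral there is $O_*(\tau_0^{-b})$ for $b\le\frac18$. The choices $b=16a$ and $b=\frac18$ give the two bounds on $A$.

Next we average the martingale in \eqref{e.logN} against $g$. With $d=|y-x|+|y'-x'|$,
\[
(|y-y'|+\eps)^{-1/8}\les|x-x'|^{-1/8}+|x-x'|^{-1}d\,(|y-y'|+\eps)^{-1/8}.
\]
By Cauchy-Schwarz and Lemma~\ref{l.polymer}, the integral of $\jp y\jp{y'}d\,(|y-y'|+\eps)^{-1/8}$ against $\gamma^x\otimes\gamma^{x'}$ is $O_*(\tau_0^{9/20-1/8})$. Since $|x-x'|^{-1}$ is locally integrable, Lemma~\ref{l.riesz} with $b=\frac18$ and $\gamma=\int|g(x)|\gamma^xdx$ shows that the averaged martingale has bracket $O_*(\sigma^2\tau^{1/32})$. It is therefore $O_*(\tau^{1/64})$.

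Finally, $|\nabla G_\tau|+|\partial_\tau G_\tau|\les\tau^{-1}G_{2\tau}$. Together with \eqref{e.Ku} and Lemma~\ref{l.polymer}, this gives
\[
\log N^x_{t-\tau}=\log G_\tau*u_{t-\tau}(x)+O_*(\tau^{-2}\tau_0^{9/20}).
\]
Taking $\tau=t$ in \eqref{e.logN} shows that $\E\log N^x_{t'}=-\frac12\E A_t(x)$. We conclude by \eqref{e.fk} and Lemma~\ref{l.layer}.
\end{proof}

\section{The Laplace transform}

\subsection{Change of measure}
Let $|\lambda|\le\lambda_0$, let $(U,\psi)$ solve \eqref{e.nls}, and put $z=u-U$. The constants below do not depend on $\lambda$, and $\lambda_0$ is chosen last. Fix $C_0$ so that $\Omega_0=\{\K\le C_0,\ |Y|\le C_0\}$ holds w.o.p. For $\lambda\ne0$, \eqref{e.KQ} gives $[M(\psi)]_t<C_1\lambda^2\sigma^2$ on $\Omega_0$. Let $\vartheta$ be the first time the bracket reaches this value, capped at $t$, and define
\[
\frac{d\Qb}{d\Pb}=\exp\big(\sigma^{-2}M(\psi)_\vartheta-\tfrac12\sigma^{-4}[M(\psi)]_\vartheta\big).
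\]
For $\lambda=0$, put $\Qb=\Pb$ and $\vartheta=t$. The density has second moment at most $e^{C_1\lambda^2/\sigma^2}$. So, for small $\lambda_0$, each of our w.o.p.\ statements also holds w.o.p.\ under $\Qb$. Moreover
\begin{equation}\label{e.tilt}
e^{-\Lambda(\lambda)/\sigma^2}\E\big[e^{\lambda Y/\sigma^2};|Y|\le C_0\big]=\E_\Qb[e^\Xi;\Omega_0]+o(1),
\end{equation}
where $\sigma^2\Xi=\lambda Y-\Lambda(\lambda)-M(\psi)_t+\frac12\sigma^{-2}[M(\psi)]_t$. By \eqref{e.nls}, $(U_s,\psi_s)$ is constant in $s$, so \eqref{e.weak} gives $M(\psi)_t=(z_t,\psi_t)+\int_0^t(u,\psi^2U)ds$. Hence
\begin{equation}\label{e.Xi}
\begin{aligned}
\sigma^2\Xi={}&\lambda\Big(Y-(\log U_t+z_t/U_t,g)\Big)\\
&+\frac12\Big(\sigma^{-2}[M(\psi)]_t-\int_0^t(\psi^2,2Uu-U^2)ds\Big).
\end{aligned}
\end{equation}
In particular $|\Xi|\les|\lambda|\sigma^{-2}$ on $\Omega_0$.

By Girsanov's theorem, $\tilde M(\chi)=M(\chi)-\sigma^{-2}[M(\chi),M(\psi)]_{\cdot\wedge\vartheta}$ is a local $\Qb$-martingale with bracket $[M(\chi)]$. Define $z^0$ by $(z^0_s,\zeta)=\tilde M(G_{s-\cdot}*\zeta)_s$. On $\Omega_0$,
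\[
z_s=z^0_s+z_s^1,\qquad z^1_s=\int_0^sG_{s-r}*w_rdr,\qquad w=\sigma^{-2}\beta^2u\,R_\eps*(\psi u)-\psi U^2 .
\]

In the rest of this section, $c_1$ is a small constant and
\[
1\le n\le c_1\sigma^{-2},\qquad\eta=\sigma\sqrt n,\qquad\delta=\eta^{200}.
\]
A statement is \emph{likely} if it fails with $\Qb$-probability $O(e^{-n})$. Statements that hold w.o.p.\ are likely.

\subsection{Fluctuations around the profile}
We use the standard product and Schauder estimates in H\"older-Besov spaces \cite[Chapter 2]{BCD} in the following form. If $|G_\rho*v|\le\rho^{-a}\jp x^2$ for all $\rho\le1$, and $\|\jp x^{10}\zeta\|_{C^{1/2}}\le1$, then
\begin{equation}\label{e.besov}
|(\zeta,v)|\les1,\qquad\|G_r*(\zeta v)\|_{C^{1/2}}\les r^{-1/4-a}\quad(r\le t).
\end{equation}

\begin{lemma}\label{l.stab}
It is likely that, for all $s_1\le s_2\le s\le t$, $\delta_*\le\rho\les1$ and $x\in\R^2$,
\begin{gather}
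|G_\rho*z^0_s(x)|+|G_\rho*z_s(x)|\les\eta\rho^{-a}\jp x^2,\label{e.z}\\
\Big\|\int_{s_1}^{s_2}G_{s-r}*w_rdr\Big\|_{C^{1/2}}\les\eta(s-s_1)^{1/2}+\eta^2 .\label{e.drift}
\end{gather}
\end{lemma}

\begin{proof}
The process $s\mapsto G_{s_0-s}*z_s^0(x)$ is a local $\Qb$-martingale. By \eqref{e.single} and the exponential martingale inequality, its supremum up to time $s_0-\rho$, multiplied by $\1_{\Omega_0}$, has $L^p(\Qb)$ norm $\les\sigma\sqrt p\,\rho^{-a/2}\jp x$. Lemma~\ref{l.max} with $p=\max(n,10/a)$ gives \eqref{e.z} for $z^0$.

Let $J$ be the integral in \eqref{e.drift} and $b=\sup_s\|z^1_s\|_{C^{1/2}}$. On $\Omega_0$, the integral of $|w|$ over any parabolic box of duration $\rho$ is $\les\rho^{2-2a}$. This follows from \eqref{e.KQ} if $\rho\ge\eps^2$, and from \eqref{e.Ku} otherwise. Hence $\|J\|_{C^1}\les1$. In particular $b\les1$ and $\|J-G_{\eta^8}*J\|_{C^{1/2}}\les\eta^2$.

Apply Proposition~\ref{p.repl} with $\chi=\psi$, and with $\chi'$ equal to $G_{\eta^8+s-\cdot}(x-\cdot)$ or its gradient. Then $|\chi'|_0\les\eta^{-44}$ and $Q(|\psi\chi'|\1_{[0,s]})\les\sigma^2$. So, in the norm of $C^{1/2}$,
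\[
J=\int_{s_1}^{s_2}G_{\eta^8+s-r}*\Big(\psi\Big[\frac{\sigma(\delta)^2}{\sigma^2}(G_\delta*u)^2-U^2\Big]\Big)dr+O(\eta^2).
\]
We have $G_\delta*u=U+G_\delta*z^0+O(b+\delta)$ and $|G_\delta*z^0|\les\eta^{0.99}\jp x^2$. Also $\sigma(\delta)^2/\sigma^2=1+O(\eta)$. The square bracket is therefore $2U\,G_\delta*z^0+O((\eta+b)\jp x^4)$. By \eqref{e.besov},
\[
\|J\|_{C^{1/2}}\les|\lambda|(s-s_1)^{1/2}(\eta+b)+\eta^2 .
\]
Taking $s_1=0$ and $s_2=s$ gives $b\les\eta$ if $\lambda_0$ is small. Both claims follow.
\end{proof}

\begin{lemma}\label{l.const}
Let $n\le\sigma^{-1/4}$. It is likely that, for all probability measures $\gamma$ and all $s_0\le t$, $s\le s_0-\tau_1$, the function $\chi_r=G_{s_0-r}*\gamma$ satisfies
\begin{equation}\label{e.det}
[M(\chi)]_s=\sigma^2\int_0^s(\chi_r^2,U_r^2)dr+O\big(\sigma^{5/2}(\gamma,\jp\cdot^{20})\big).
\end{equation}
It is also likely that
\begin{equation}\label{e.A}
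(A_\delta-\E A_t,g)=-\frac{\sigma^2}{4\pi}\log\frac t\delta\,(1,g)+O(\sigma^{5/2}).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{e.z}, $|G_\rho*z|\les\sigma^{3/4}\jp x^2$ for $\rho\ge\delta_*$. Use Proposition~\ref{p.repl} at scale $\delta_*$. We have $|\chi|_{20}|\chi|_0\les\tau_1^{-10}(\gamma,\jp\cdot^{20})$ and $Q(\chi^2\1_{[0,s]})\les\sigma^2\tau_1^{-a}(\gamma,\jp\cdot)$, so its errors are admissible. Next,
\[
\sigma(\delta_*)^2(G_{\delta_*}*u)^2=\sigma^2U^2+O(\sigma^{11/4}\jp x^4).
\]
Since $\chi_r\le(s_0-r)^{-1}$, we have $\int_0^s(\chi_r^2,\jp\cdot^4)dr\les|\log\sigma|(\gamma,\jp\cdot^4)$. This proves \eqref{e.det}.

For \eqref{e.A}, define
\[
\bar A_\tau(x)=\int_{\tau_1}^{\tau-\tau_0}\iint G_{2r}(y-y')\pi^x(dy)\pi^x(dy')\,dr .
\]
Fix $x\in\operatorname{supp}g$. W.o.p., $A_{\tau_0+\tau_1}(x)\les\sigma^3$ and $(\pi^x,|\cdot-x|^{20})\les\tau_0^9$. On this event, for $s\in[t-\delta,t'-\tau_1]$,
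\[
N^x_s=U_t(x)+O(\sigma^{3/4}),\qquad U_s(y)=U_t(x)+O(\delta+|y-x|).
\]
So \eqref{e.det} with $\gamma=\pi^x$ and $s_0=t'$ yields $A_\delta(x)=\sigma^2\bar A_\delta(x)+O(\sigma^{5/2})$. By Fubini's theorem and Markov's inequality, the points $x$ at which the event fails contribute $O(\sigma^3)$ to $(A_\delta-\sigma^2\bar A_\delta,g)$, w.o.p.

If $\lambda=0$, then $U\equiv1$ and the same argument applies on all of $[0,t'-\tau_1]$. Taking $n=\sigma^{-1/4}$ there, we obtain $\E A_t=\sigma^2\E\bar A_t+O(\sigma^{5/2})$.

The kernel $\int_{\tau_1}^tG_{2r}dr$ is $O(|\log\sigma|)$. Thus conditioning the polymer to stay within distance $\tau_0^{1/4}$ of $x$ changes $\bar A_\delta(x)$ by $O_*(\tau_0)$, and \eqref{e.hoeff} gives $(\bar A_\delta-\E\bar A_\delta,g)=O_*(\sigma)$. Finally, $G_{2r}(y)=(4\pi r)^{-1}+O(r^{-2}|y|^2)$ and Lemma~\ref{l.polymer} give $\E\bar A_t-\E\bar A_\delta=\frac1{4\pi}\log\frac t\delta+O(\sigma)$.
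\end{proof}

\subsection{The second order expansion}
Put $e_n=n\eta^{1/2}$ if $n\le\sigma^{-1/4}$, and $e_n=n$ otherwise.

\begin{lemma}\label{l.exp}
It is likely that $\Xi=\Xi_\delta(z/\sigma)+O(|\lambda|e_n)$.
\end{lemma}

\begin{proof}
In Proposition~\ref{p.repl}, write $u=U+z$ and $\sigma(\delta)^2/\sigma^2=1-\sigma^2c_\delta+O(\sigma^4c_\delta^2)$. Moving $G_\delta$ onto the smooth factors costs $O(\delta)$, and $|G_\delta*z|\les\eta^{0.99}\jp x^2$. For $|\chi|_0\les1$ we get
\begin{multline}\label{e.second}
\sigma^{-2}[M(\chi),M(\psi)]_s-\int_0^s(\chi\psi,2Uu-U^2)dr\\
=\int_0^s\big(\chi\psi,(G_\delta*z)^2-\sigma^2c_\delta U^2\big)dr+O(|\lambda|\eta^{5/2}).
\end{multline}
Take $\chi=\psi$ and $s=t$. Shifting the time argument of $z$ by $\delta$ costs $O(|\lambda|\delta^{1/2})$. As $\frac1{4\pi}\log\frac r\delta-c_\delta=\bar\kappa+\frac1{4\pi}\log r$, the second line of \eqref{e.Xi} produces the first and third terms of $\sigma^2\Xi_\delta(z/\sigma)$.

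For the first line, use Proposition~\ref{p.log} with $\tau=\delta$, noting that $\delta^{1/64}\le\eta^3$. Expand the logarithm of $G_\delta*u_{t-\delta}=U_t+G_\delta*z_{t-\delta}+O(\delta)$ to second order. By \eqref{e.weak} and Lemma~\ref{l.riesz}, $(z_t-G_\delta*z_{t-\delta},g/U_t)=O_*(\delta^{1/8})$. Hence
\[
Y-\Big(\log U_t+\frac{z_t}{U_t},g\Big)=-\frac12\Big(\frac g{U_t^2},(G_\delta*z_{t-\delta})^2\Big)-\frac12(A_\delta-\E A_t,g)+O(\eta^{5/2}).
\]
If $n\le\sigma^{-1/4}$, we conclude by \eqref{e.A}. Otherwise $(A_\delta-\E A_t,g)$ and $\sigma^2\log(t/\delta)$ are both $O(\sigma^{15/8})=O(\eta^2)$.
\end{proof}

\begin{lemma}\label{l.wick}
For each $\rho\in[\delta,t]$, it is likely that
\[
|\Xi_\delta(z/\sigma)-\Xi_\rho(z/\sigma)|\les|\lambda|(n\rho^{1/8}+e_n).
\]
\end{lemma}

\begin{proof}
We estimate $(\zeta,\W_\delta(z/\sigma)_s-\W_\rho(z/\sigma)_s)$ for $|\zeta|_{40}\les1$. It vanishes if $s\le\delta$, and otherwise we may replace $\rho$ by $\rho\wedge s$. Put $v_r=G_{s-r}*z_r$. For $r\in[s-\rho,s-\delta]$, write $v_r=v_{s-\rho}+J^0_r+J^1_r$, where $J^i$ is the increment of $G_{s-r}*z_r^i$ from time $s-\rho$. By It\^o's formula for the martingale $J^0$,
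\[
v_{s-\delta}^2-v_{s-\rho}^2=2\int_{s-\rho}^{s-\delta}(v_{s-\rho}+J^0_r)dJ^0_r+J^1_{s-\delta}(2v_{s-\delta}-J^1_{s-\delta})+[J^0]_{s-\delta}.
\]
Pair this with $\zeta$, on the event where Lemmas~\ref{l.stab} and, if applicable, \ref{l.const} hold.

By \eqref{e.z} and Lemma~\ref{l.riesz} with $b=1$, the first term is a martingale whose bracket is $\les\sigma^2\eta^2\rho^{1/4}$ on this event. Restricted to the event, it is sub-Gaussian at scale $\sigma\eta\rho^{1/8}$, and so is its integral in $s$. Both are likely $O(\eta^2\rho^{1/8})$.

The second term is $O(\eta^2\rho^{1/2}+\eta^3)$ by \eqref{e.besov}--\eqref{e.drift}.

For the third, suppose that $n\le\sigma^{-1/4}$. Then \eqref{e.det} and $G_r^2=G_{r/2}/4\pi r$ give
\[
[J^0(x)]_{s-\delta}-\frac{\sigma^2U_s(x)^2}{4\pi}\log\frac\rho\delta=O\big(\sigma^2\rho^{1/2}+\sigma^{5/2}\jp x^{20}\big).
\]
If $n>\sigma^{-1/4}$, both terms on the left are $O(\eta^2\jp x)$ by \eqref{e.single}. Dividing by $\sigma^2$ completes the proof.
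\end{proof}

\subsection{Proof of Proposition~\ref{p.laplace}}
The functional $\Xi_t$ is a constant of order $\lambda^2$. Lemmas~\ref{l.exp} and \ref{l.wick} with $\rho=t$ give
\[
\Qb\big[\Omega_0\cap\{|\Xi|>C|\lambda|n\}\big]\les e^{-n}
\]
for $1\le n\le c_1\sigma^{-2}$. Since $|\Xi|\les|\lambda|\sigma^{-2}$ on $\Omega_0$, this holds for all $n\ge1$ after enlarging $C$. So $e^\Xi\1_{\Omega_0}$ is bounded in $L^2(\Qb)$ if $\lambda_0$ is small. By \eqref{e.tilt}, it remains to show that $\Xi\Rightarrow\Xi_0(\fz)$ under $\Qb$ when $\lambda_\eps\to\lambda$.

Given $s\le t$ and a Schwartz function $\zeta$, solve $-\partial_r\chi=\frac12\Delta\chi+2f\chi$ with $\chi_s=\zeta$. By \eqref{e.weak} and \eqref{e.nls}, on $\Omega_0$ the difference $(z_s,\zeta)-\tilde M(\chi)_s$ is the left side of \eqref{e.second}. It is therefore $o(\sigma)$ in probability. By Proposition~\ref{p.repl} and \eqref{e.z}, for any two such functions,
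\[
\sigma^{-2}[M(\chi),M(\chi')]_s-\int_0^s(\chi\chi',U^2)dr\to0\quad\text{in probability}.
\]
The martingale central limit theorem shows that the fields $G_\rho*z_s(x)/\sigma$, indexed by $(\rho,s,x)$, converge to $G_\rho*\fz_s(x)$ in finite dimensional distributions.

Truncate these fields at $\pm C\sqrt n\rho^{-a}\jp x^2$. By \eqref{e.z}, this has no effect outside an event of probability $O(e^{-n})$. For the truncated fields, all joint moments of the integrals defining $\Xi_\rho$ converge, by dominated convergence. Hence $\Xi_\rho(z/\sigma)\Rightarrow\Xi_\rho(\fz)$, jointly for finitely many fixed $\rho$.

For fixed $n$ we have $e_n\to0$. By Lemmas~\ref{l.exp} and \ref{l.wick},
\[
\limsup_{\eps\to0}\Qb\big[|\Xi-\Xi_\rho(z/\sigma)|>Cn\rho^{1/8}\big]\les e^{-n}.
\]
It follows that $\Xi_\rho(\fz)$ is Cauchy in probability as $\rho\to0$, and that $\Xi$ converges in law to its limit. \qed

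\section{Tail asymptotics}

Let $y=y_\eps\in[0,y_0]$ be convergent, with $y_0$ so small that $\lambda=I'(y)$ stays in $[0,\lambda_0/2]$. Define the finite measure
\[
\nu_\eps(dv)=e^{-\Lambda(\lambda)/\sigma^2}\E\Big[e^{\lambda Y/\sigma^2};\ \frac{Y-y}\sigma\in dv,\ |Y|\le C_0\Big].
\]
Apply Proposition~\ref{p.laplace} at $\lambda+\theta\sigma$ and use $\Lambda'(\lambda)=y$. With $\bar\lambda=\lim\lambda$, we find $\int e^{\theta v}\nu_\eps(dv)\to D(\bar\lambda)e^{\theta^2\Lambda''(\bar\lambda)/2}$ for every $\theta\in\R$. Hence
\begin{equation}\label{e.tclt}
\nu_\eps\to D(\bar\lambda)\,N(0,\Lambda''(\bar\lambda))\quad\text{weakly}.
\end{equation}
The case $y=0$ gives $X\Rightarrow N(0,1)$.

\subsection{Proof of Proposition~\ref{p.convex}}
\subsubsection{Test functions of one sign}
Ehrhard's inequality \cite{Ehr} implies that $y\mapsto\Phi^{-1}(\Pb[F\le y])$ is concave whenever $F$ is a convex function of a Gaussian vector. This property passes to weak limits (see also \cite{LX}). If $g\ge0$, the Feynman-Kac formula shows that the conditional expectation of $Y$, given finitely many Gaussian coordinates of the noise, is convex in them. So $\xi(y)=\Phi^{-1}(\Pb[Y\le y])$ is concave.

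Since $X\Rightarrow N(0,1)$, both $\xi(-\sigma)$ and $\xi(0)$ are bounded. Thus $0\le\xi'\les\sigma^{-1}$ on $[0,\infty)$. The function $\log\bar\Phi$ is decreasing, with second derivative in $[-1,0]$. Hence $T_\eps=\bar\Phi\circ\xi$ satisfies $(\log T_\eps)''\ge-C\sigma^{-2}$.

If $g\le0$, apply the concavity to $-Y$. Since $\log\Phi$ is increasing and concave, $\log\Pb[Y>y]$ is concave.

\subsubsection{Subcritical couplings}
Now $\sigma\les\beta$. The function $\mathsf e_s=g_s/\varsigma$ is a unit vector of $L^2([0,t]\times\R^2)$. Let $\xi=W(\mathsf e)$. Freeze the orthogonal part of the noise and write $Y=F(\xi)$. In the Feynman-Kac formula, $\xi$ enters through a factor $e^{\beta\xi J(B)}$ with $J$ bounded. Thus $|F'|\les\beta$ and $|F''|\les\beta^2$.

Let $\theta\in[0,1]$. Shifting $\xi$ by $\theta/\beta$ adds the potential $\theta\varphi_\eps*\mathsf e$ to \eqref{e.she}. The shifted law has a density with $L^2$ norm at most $e^{C/\sigma^2}$, so all $O_*$ bounds remain valid under it, by Cauchy-Schwarz. Let $U^\theta$ solve the heat equation with this potential and $U^\theta_0=1$. Then $(\log U_t^\theta,g)=\theta\varsigma+O(\theta^2+\eps)$.

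Under the shifted law, $G_\tau*(u-U^\theta)_{t-\tau}(x)$ is a stochastic integral with test function bounded by $CG_{t-\cdot}(x-\cdot)$. By \eqref{e.single}, \eqref{e.Ku} and Proposition~\ref{p.log}, for fixed $\tau$ and $2\le n\le c\sigma^{-2}$,
\[
\|F(\xi+\theta/\beta)-(\log U_t^\theta,g)\|_n\les\tau^{1/64}+\sigma\sqrt n\,\tau^{-2a}.
\]
Fix a small $\theta>0$, and use this bound for both $0$ and $\theta$, choosing first $\tau$ and then $n\sigma^2$ small. We find that w.o.p.
\[
|\xi|\le\theta^2/\beta,\qquad|F(\xi)|\le\theta^2,\qquad F(\xi+\theta/\beta)\ge\theta\varsigma-C\theta^2 .
\]
By the bounds on $F'$ and $F''$, these imply that $|F(0)|\le C\theta^2$ and that $F'\ge\beta\varsigma/2$ on $[-2\theta/\beta,2\theta/\beta]$. The last two properties define an event $E$ that is independent of $\xi$ and holds w.o.p.

On $E$, for $0\le y\le y_1:=\theta\varsigma/4$, the equation $F=y$ has a unique root $\xi(y)$ in that interval, and $|\xi(y)|+|\xi'(y)|+|\xi''(y)|\les\sigma^{-1}$. Hence
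\[
\Pb[Y>y]=T_\eps(y)+O(e^{-c/\sigma^2}),\qquad T_\eps(y)=\E\big[\1_E\bar\Phi(\xi(y))\big].
\]
Since $|(\log\bar\Phi)'(v)|\les1+|v|$, the function $e^{Cy^2/\sigma^2}\bar\Phi(\xi(y))$ is log-convex on $E$. Mixtures of log-convex functions are log-convex. \qed

\subsection{Proof of Theorem~\ref{t.main}}
It suffices to treat sequences along which $y$ converges and $x$ converges in $[0,\infty]$. If $x$ is bounded, both parts follow from $X\Rightarrow N(0,1)$ and \eqref{e.skew}. Otherwise $b=\lambda/\sigma\asymp x$ tends to infinity. For $|v|\le1$,
\begin{equation}\label{e.inv}
\Pb[Y>y+\sigma v]=e^{-I(y)/\sigma^2}\int_{(v,\infty)}e^{-bv'}\nu_\eps(dv')+O(e^{-c/\sigma^2}).
\end{equation}
We choose $y_0$ so small that $I(y_0)$ is less than half of the constant $c$, here and in Proposition~\ref{p.convex}. At $v=0$, \eqref{e.tclt} shows that the integral lies between $c_\theta e^{-b\theta}$ and $C$, for every $\theta>0$. This proves (ii).

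For (i), take $y_0<y_1$ and let $p_\eps(v)=be^{bv+I(y)/\sigma^2}T_\eps(y+\sigma v)$. By \eqref{e.inv}, up to $o(1)$ this is the convolution of $\nu_\eps$ with an approximate identity. So $p_\eps$ converges weakly on $[-1,1]$ to the density $p$ of the limit in \eqref{e.tclt}.

Given $\theta>0$, choose $h$ small. For small $\eps$, each interval $[jh,(j+1)h]$ with $-4\le j\le3$ contains a point where $\log p_\eps\le\log p(0)+\theta$, and a point where $\log p_\eps\ge\log p(0)-\theta$. By Proposition~\ref{p.convex}, $\log p_\eps$ is concave or $\log p_\eps+Cv^2$ is convex. Interpolating between two such points bounds $\log p_\eps(0)$ on one side, and extrapolating from $[h,2h]$ and $[3h,4h]$ bounds it on the other. Thus $\log p_\eps(0)=\log p(0)+O(\theta+h^2)$. We conclude that $p_\eps(0)\to p(0)$, that is,
\[
\Pb[Y>y]\sim\frac{\sigma D(\lambda)}{\lambda\sqrt{2\pi\Lambda''(\lambda)}}\,e^{-I(y)/\sigma^2}.
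\]
Since $\bar\Phi(x)e^{x^2/2}\sim\varsigma\sigma/(y\sqrt{2\pi})$, this is \eqref{e.main}. \qed

\appendix

\section{Auxiliary lemmas}

\begin{lemma}\label{l.profile}
For small $\lambda$, \eqref{e.nls} has a unique solution near $(1,0)$. It is analytic in $\lambda$, and $|U-1|_{50}+|\psi|_{50}\les|\lambda|$. Moreover $\Lambda'(\lambda)=y$, $I'(y)=\lambda$, and
\[
\Lambda(\lambda)=\tfrac12\varsigma^2\lambda^2+\tfrac12S\lambda^3+O(\lambda^4),\qquad I(y)=\frac{y^2}{2\varsigma^2}-\frac{Sy^3}{2\varsigma^6}+O(y^4).
\]
\end{lemma}

\begin{proof}
Let $\mathcal B$ be the completion of $C_c^\infty(\R^2)$ under $\sum_{|\alpha|\le50}\sup\jp x^{50}|\partial^\alpha\cdot|$. The mild form of \eqref{e.nls} is an analytic fixed point equation for $(U-1,\psi)\in C([0,t];\mathcal B)^2$. At the origin and $\lambda=0$, the derivative of the map is $(v,\psi)\mapsto(\int_0^\cdot G_{\cdot-r}*\psi_rdr,0)$, which is nilpotent. So the implicit function theorem applies. Time derivatives are controlled by the equations.

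Let a dot denote $\partial_\lambda$. From \eqref{e.nls}, $\partial_s(\psi,\dot U)=(f,\dot f)$, and so $\lambda\dot y=(\psi_t,\dot U_t)=\partial_\lambda\frac12\|f\|^2$. This gives $\Lambda'=y$. The function $H=\log U$ solves $\partial_sH=\frac12\Delta H+\frac12|\nabla H|^2+f$, with $f=\lambda g_s+O(\lambda^2)$ and $H=\lambda m_s+O(\lambda^2)$. Hence $y=\int_0^t(f_s,g_s)ds+\frac12S\lambda^2+O(\lambda^3)$, and
\[
\Lambda=\tfrac12\varsigma^2\lambda^2-\tfrac12\|f-\lambda g_\cdot\|^2+\tfrac12S\lambda^3+O(\lambda^4).
\]
The second term is $O(\lambda^4)$. In particular $\lambda\mapsto y$ is locally invertible, and $I$ is the Legendre transform of $\Lambda$.
\end{proof}

\begin{lemma}\label{l.max}
Let $0<a\le1$, $k\in\{1,2\}$, $p\ge10/a$ and $\rho_0\ge0$. For a random field $v$, set
\[
v^*(s_0,\delta,x)=\sup_{s\le t\wedge(s_0-\delta)}|G_{s_0-s}*v_s(x)|.
\]
Suppose that $\|v^*(s_0,\delta,x)\|_p\le b\delta^{-a/2}\jp x^{k-1}$ for $\rho_0/8\le\delta\le s_0\les1$. Then
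\[
\Big\|\sup_{s\le t,\ \rho_0\le\rho\les1,\ x}\rho^a\jp x^{-k}|G_\rho*v_s(x)|\Big\|_p\les b,
\]
uniformly in $p$. If $v>0$, the same holds with both convolutions replaced by their reciprocals.
\end{lemma}

\begin{proof}
Given $s$ and $\rho$, choose a dyadic $\delta\in[\rho/8,\rho/4]$ and $s_0\in\delta\mathbb N$ with $s_0-s\in[\delta,2\delta]$. The semigroup property and H\"older's inequality give
\[
|G_\rho*v_s(x)|\les G_{7\delta}*v^*(s_0,\delta,\cdot)(x)\les\delta^{-1/p}\jp x^k\big\|\jp\cdot^{-k}v^*(s_0,\delta,\cdot)\big\|_{L^p(\R^2)} .
\]
For the reciprocal, use Jensen's inequality in the first step. Bound the $p$-th power of the supremum by the sum over $(\delta,s_0)$. Its expectation is at most $(Cb)^p\sum_\delta\delta^{ap/2-2}$.
\end{proof}

\section{Positive and negative moments}\label{s.mom}

We prove Proposition~\ref{p.mom}. In this appendix $u$ denotes a finite positive measure of mass $Z$. Recall that $R_\eps\ge0$ and $0\le\hat R_\eps\le1$. For $\ell\ge1$, define
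\[
\mathsf m(d\xi)=\frac{\hat R_\eps(\xi)|\hat u(\xi)|^2}{(2\pi)^2}d\xi,\qquad F_j(\ell)=\int\Big(1+\frac{|\xi|^2}\ell\Big)^{-j}\mathsf m(d\xi),\qquad q=\beta^2\mathsf m(\R^2).
\]
Let $H=Z^2+F_2+\frac1{20}F_1$, which is increasing in $\ell$, and set
\[
V=\int_1^\infty H^2\ell^{-5/2}d\ell,\qquad V_1=\int_1^\infty H\ell^{-3/2}d\ell,\qquad V_2=\int_1^\infty H^2\ell^{-3/2}d\ell .
\]
The functional $V$ is homogeneous of degree four, and $V\ge\frac23H(1)^2\ge\frac23Z^4$.

\begin{lemma}\label{l.V}
Let $H_+=Z^2+F_{7/8}$. Then
\begin{gather*}
\int_1^\infty H_+\ell^{-3/2}d\ell\les V_1,\qquad\int_1^\infty H_+^2\ell^{-5/2}d\ell\les V,\\
V\les Z^2V_1,\qquad V^3\les Z^8V_2 .
\end{gather*}
Moreover, Proposition~\ref{p.mom}(iii) holds.
\end{lemma}

\begin{proof}
With $H_-=Z^2+F_2$, comparing the multipliers gives
\[
H_-(\ell)\le H(\ell)\les H_+(\ell)\les\sum_{j\ge0}2^{-7j/8}H_-(2^j\ell).
\]
Dilation by $2^j$ has norm at most $2^{j/2}$ in $L^1(\ell^{-3/2}d\ell)$, and at most $2^{3j/4}$ in $L^2(\ell^{-5/2}d\ell)$. This proves the first two bounds, and also $V\les\int H_-^2\ell^{-5/2}d\ell$. Since $H_-\les\ell Z^2$, we get $V\les Z^2V_1$, and $V\les Z^4L^{1/2}+V_2/L$ for every $L>0$. Choosing $L^{1/2}=cV/Z^4$ gives the fourth bound.

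For $u=G_\delta$ we have $H_-\les\min(\ell,\delta^{-1})$, so $V\les\delta^{-1/2}$. Finally, $F_2=(u,k_2*u)$ with $k_2=R_\eps*\int_0^\infty\ell^2re^{-\ell r}G_{2r}dr$. This kernel is positive and positive definite. If $\ell\le\eps^{-2}$, it is $\gtrsim\ell$ on $\{|x|\le\ell^{-1/2}\}$. Take $\ell=1/\delta$, and use Cauchy-Schwarz together with $F_2(\ell)\les\ell^{3/4}V^{1/2}$.
\end{proof}

Now let $u$ be the solution started from $\mu$. Put $v_s=V(\pi_s)=V/Z^4$ and $\Sigma_s=\int_0^sqV_1/V\,dr$.

\begin{lemma}\label{l.lyap}
There is a continuous martingale $L$ with $d[L]+d[\log Z]\les d\Sigma$, such that
\[
d\log v\le(C-cv^2)ds-c\sigma^{-2}d\Sigma+dL .
\]
\end{lemma}

\begin{proof}
For $j=1,2$, write $F_j=(u,k_j*u)$. Since $k_j$ is positive definite, $k_j\le k_j(0)$. A Fourier integral gives
\[
k_2(0)\les\ell,\qquad k_1(0)\le\ell\big(\tfrac1{2\pi}|\log\eps|+C\big).
\]
As $u\geq0$ and $R_\eps\ge0$, the It\^o correction in $dF_j$ is at most $k_j(0)q\,ds$. The heat flow contributes $-\int|\xi|^2(1+|\xi|^2/\ell)^{-j}d\mathsf m$. This equals $\ell F_1-\ell q/\beta^2$ for $j=1$, and $-\ell(F_1-F_2)$ for $j=2$. By the definition of $\sigma$,
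\[
\operatorname{drift}F_1\le\ell F_1-\ell q(\sigma^{-2}-C),\qquad\operatorname{drift}F_2\le-\ell(F_1-F_2)+C\ell q .
\]
The drift of $Z^2$ is $q$. Also $\ell\partial_\ell H\le\frac{41}{20}(F_1-F_2)$. Therefore
\[
\operatorname{drift}H\le\ell\big(\tfrac1{20}H-\tfrac25\ell\partial_\ell H\big)-c\sigma^{-2}\ell q .
\]
Multiply by $2H\ell^{-5/2}$ and integrate by parts in $\ell$. There is no boundary term at infinity, because $H\le C_\eps Z^2$. The first order terms in $dV$ thus have drift at most
\[
-\tfrac1{10}V_2+\tfrac25H(1)^2-c\sigma^{-2}qV_1 .
\]

The martingale part of $H$ is $M(2\Theta_\ell)$, with $\Theta_\ell=Z+(k_2+\frac1{20}k_1)*u$. Cauchy-Schwarz in Fourier variables, with $\int(1+|\xi|^2/\ell)^{-9/8}d\xi\les\ell$, gives $\|\Theta_\ell\|_\infty^2\les\ell H_+$. By \eqref{e.bracket}, $d[M(\chi)]\le\|\chi\|_\infty^2q\,ds$. By Lemma~\ref{l.V}, the second order term in $dV$ is $O(qV_1)ds$, which is absorbed by the negative term. The martingale part of $V$ has bracket density
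\[
\les q\Big(\int HH_+^{1/2}\ell^{-2}d\ell\Big)^2\le q\,V_1\int HH_+\ell^{-5/2}d\ell\les qV_1V .
\]
As $V_2/V\gtrsim v^2$ and the logarithm is concave, the stated inequality holds for $d\log V$. Finally, $d[\log Z]=qZ^{-2}ds\les d\Sigma$ by Lemma~\ref{l.V}, and $\log v=\log V-4\log Z$.
\end{proof}

We can now finish the proof. For $0<p\le c\sigma^{-2}$, with $c$ small enough, Lemma~\ref{l.lyap} shows that $v^p$ has drift at most $pv^p(C-cv^2)$. For fixed $\eps$, $v$ is bounded. By Jensen's inequality,
\[
\frac d{ds}\|v_s\|_p\le C\|v_s\|_p-c\|v_s\|_p^3,
\]
and (ii) follows.

In the same way, $(v_se^{c\Sigma_s/\sigma^2-Cs})^p$ is a supermartingale. Since $v\ge\frac23$, we obtain
\[
\E\exp\big(cp\sigma^{-2}[\log Z]_t\big)\le(CV(\mu))^p .
\]
The mass $Z$ is a stochastic exponential, so Cauchy-Schwarz gives $\E Z_s^{\pm n}\le(\E\exp(3n^2[\log Z]_t))^{1/2}$ for $n\ge1$. Choose $p=3n^2\sigma^2/c$, which is allowed when $n\sigma^2$ is small. Then
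\[
\|Z_s^{\pm1}\|_n\le(CV(\mu))^{Cn\sigma^2}.
\]
Taking $n\sigma^2$ small in terms of $b$ proves (i). \qed

\begin{thebibliography}{99}
\bibitem{BR} R.~R. Bahadur and R.~Ranga Rao, \emph{On deviations of the sample mean}, Ann. Math. Statist. 31 (1960).
\bibitem{BCD} H.~Bahouri, J.-Y. Chemin and R.~Danchin, \emph{Fourier Analysis and Nonlinear Partial Differential Equations}, Springer, 2011.
\bibitem{BA} G.~Ben Arous, \emph{M\'ethodes de Laplace et de la phase stationnaire sur l'espace de Wiener}, Stochastics 25 (1988).
\bibitem{crit} Q.~Berger, F.~Caravenna, J.~Clark, A.~Dunlap, Y.~Gu, Z.~Liu, S.~Nakajima, R.~Sun, L.-C. Tsai, Z.~Xie and N.~Zygouras, \emph{The Critical 2D KPZ Process}, arXiv:2610.31614.
\bibitem{CCR} F.~Caravenna, F.~Cottini and M.~Rossi, \emph{Quasi-critical fluctuations for 2d directed polymers}, arXiv:2307.02453.
\bibitem{CSZ} F.~Caravenna, R.~Sun and N.~Zygouras, \emph{The two-dimensional KPZ equation in the entire subcritical regime}, Ann. Probab. 48 (2020).
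\bibitem{CD} S.~Chatterjee and A.~Dunlap, \emph{Constructing a solution of the $(2+1)$-dimensional KPZ equation}, Ann. Probab. 48 (2020).
\bibitem{Chen} Y.-T. Chen, \emph{Semimartingale characteristics of the two-dimensional stochastic heat equation at criticality}, arXiv:2504.21791.
\bibitem{CoD} C.~Cosco and A.~Donadini, \emph{On the central limit theorem for the log-partition function of 2D directed polymers}, arXiv:2402.14647.
\bibitem{CZ} C.~Cosco and O.~Zeitouni, \emph{Moments of partition functions of 2D Gaussian polymers in the weak disorder regime I}, Comm. Math. Phys. 403 (2023).
\bibitem{Ehr} A.~Ehrhard, \emph{Sym\'etrisation dans l'espace de Gauss}, Math. Scand. 53 (1983).
\bibitem{FK} P.~Friz and T.~Klose, \emph{Precise Laplace asymptotics for singular stochastic PDEs: the case of 2D gPAM}, J. Funct. Anal. 283 (2022).
\bibitem{Gu} Y.~Gu, \emph{Gaussian fluctuations from the 2D KPZ equation}, arXiv:1812.07467.
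\bibitem{GT} Y.~Gu and L.-C. Tsai, \emph{Log log fluctuations of the stochastic heat flow}, arXiv:2603.03246.
\bibitem{LD} P.~Le Doussal, \emph{Weak noise large deviations of the 2d stochastic heat equation}, arXiv:2612.36338.
\bibitem{LT} Y.~Lin and L.-C. Tsai, \emph{Short time large deviations of the KPZ equation}, arXiv:2009.10787.
\bibitem{LX} Z.~Liu and Z.~Xie, \emph{Moments comparison inequalities for critical 2d stochastic heat flow, polymers and GMC}, arXiv:2609.12820.
\bibitem{NN} S.~Nakajima and M.~Nakashima, \emph{Fluctuations of two-dimensional stochastic heat equation and KPZ equation in subcritical regime for general initial conditions}, arXiv:2103.07243.
\bibitem{Nak} M.~Nakashima, \emph{Martingale measure associated with the critical 2d stochastic heat flow}, arXiv:2503.20171.
\bibitem{Pet} V.~V. Petrov, \emph{Sums of Independent Random Variables}, Springer, 1975.
\end{thebibliography}

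\end{document}
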